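\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,cite}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathcal{R}_0}
\newcommand{\tR}{\tilde{\mathcal{R}}_0}
\newcommand{\one}{\bm{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Large dispersal limits of the principal eigenvalue and basic reproduction ratio for patch models with time-periodic connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic patch models whose connectivity matrix depends on time, may be reducible, and may change rank. We prove that the principal eigenvalue and the basic reproduction ratio converge as the dispersal rate tends to infinity in each of four cases: the connectivity matrix has a zero eigenprojection of bounded variation; it has a fixed positive null vector; it is $\frac12$-H\"older continuous with constant rank; or its zero eigenvalue is simple almost everywhere. The exponent $\frac12$ and the bounded variation condition are sharp, and the limits need not exist for $C^\infty$ coefficients. For piecewise analytic connectivity we find the optimal rate of convergence. These results extend a theorem of Zhang and Zhao, and make it quantitative in its original setting of constant connectivity.
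\end{abstract}

\section{Introduction}

In the SIS patch model of Allen et al.\ \cite{Allen}, the infected populations near the disease-free state obey
$$
\frac{\dd I_i}{\dd t}=d\sum_{j=1}^n l_{ij}I_j+(\beta_i-\gamma_i)I_i,\qquad i=1,\dots,n.
$$
Here $d$ is the dispersal rate, $\beta_i$ and $\gamma_i$ are the transmission and recovery rates, and $l_{ij}$ measures movement from patch $j$ to patch $i$. The connectivity matrix $L=(l_{ij})$ has zero column sums and is cooperative, that is, $l_{ij}\ge0$ for $i\ne j$. For irreducible $L$, the basic reproduction ratio tends to $\sum\beta_iq_i/\sum\gamma_iq_i$ as $d\to+\infty$, where $\bm q$ spans $\ker L$ \cite{Allen,GaoDong,CSSW}. Allowing several populations, and letting both transmission and movement vary with the season, leads to the $T$-periodic system
\begin{equation}\label{eq:sys}
\frac{\dd\bm u}{\dd t}=dL(t)\bm u+M(t)\bm u .
\end{equation}
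In an epidemic model $M=F-V$, where $F$ describes new infections and $V$ the other transitions. We write $\lambda_d^*$ for the principal eigenvalue of \eqref{eq:sys} and $\R(d)$ for the basic reproduction ratio in the sense of \cite{BG,WZ}.

Zhang and Zhao \cite[Theorem C]{ZZ} treated a constant, possibly reducible $L$ and continuous $F,V$. They showed that $\lambda_d^*$ and $\R(d)$ converge to the corresponding quantities for $\bm v'=PM(t)Q\bm v$, where the rows of $P$ and the columns of $Q$ are dual nonnegative bases of the left and right kernels of $L$. Their proof uses compactness and gives no rate. Bena\"im, Lobry, Sari and Strickler \cite{BLSS1,BLSS2} found the limit of $\lambda^*_d$ for piecewise continuous $L(t)$ and diagonal $M(t)$, assuming that the mean of $L$ is irreducible and that zero is a simple eigenvalue of every $L(t)$. This excludes a season without travel, as well as a host--vector model. For seasonal models with arbitrary migration graphs, results on the long period limit are reported in \cite{Senge}.

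When $M=0$, the problem belongs to adiabatic theory. Markov chains with two time scales and a fixed partition into classes are studied in \cite{KYZ,YZB}. Avron, Fraas, Graf and Grech \cite{AFGG} proved an adiabatic theorem without a spectral gap for $C^1$ generators whose zero eigenprojection agrees almost everywhere with a $C^1$ function, and Schmid \cite{Schmid} obtained versions under Sobolev-type regularity.

Two questions arise. Do the large dispersal limits exist for every periodic connectivity matrix? When they exist, how fast are they approached? We assume throughout that
\begin{itemize}
\item[(H1)] $L(t)$ is a $T$-periodic, locally integrable $n\times n$ matrix function, and each $L(t)$ is cooperative with zero column sums.
\item[(H2)] $M$, $F$ and $V$ are $T$-periodic and locally integrable, $M(t)$ and $-V(t)$ are cooperative, and $F(t)$ is nonnegative.
\end{itemize}
Let $U_d(t,s)$, $O_d(t,s)$ and $\Phi_d(t,s)$, $t\ge s$, be the evolution families generated by $dL$, $dL+M$ and $dL-V$. With $r(\cdot)$ denoting the spectral radius, $\lambda_d^*=T^{-1}\ln r(O_d(T,0))$. If $r(\Phi_d(T,0))<1$, then $\R(d)$ is the spectral radius of the operator
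\begin{equation}\label{eq:NGO}
[\mathbb Q_d\bm u](t)=\int_{-\infty}^t\Phi_d(t,s)F(s)\bm u(s)\,\dd s
\end{equation}
on $T$-periodic functions. Let $\Pi(t)=\lim_{\tau\to\infty}e^{\tau L(t)}=Q(t)P(t)$ be the zero eigenprojection of $L(t)$. On a compact interval $J$ we consider three conditions.
\begin{itemize}
\item[(C1)] $\Pi$ agrees a.e.\ on $J$ with a function of bounded variation.
\item[(C2)] There is a constant vector $\bm w\gg\bm0$ with $L(t)\bm w=\bm0$ a.e.\ on $J$.
\item[(C3)] $L$ agrees a.e.\ on $J$ with a $\frac12$-H\"older function of constant rank.
\end{itemize}
Every symmetric $L(t)$ satisfies (C2), however irregularly its graph changes. Our main hypothesis is
\begin{itemize}
\item[(H3)] Either $[0,T]$ is a finite union of compact intervals, each satisfying one of (C1)--(C3), or zero is a simple eigenvalue of $L(t)$ for a.e.\ $t$.
\end{itemize}
In the first case put $\Omega=\mathbb R$. In the second, let $\Omega$ be the set of Lebesgue points of $L$ at which zero is simple, and shift time so that $0\in\Omega$.

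\begin{thmx}[see Theorems \ref{thm:eig} and \ref{thm:R0}]\label{thm:A}
Let {\rm(H1)--(H3)} hold. Then $U(t,s)=\lim_{d\to+\infty}U_d(t,s)$ exists for $t\in\Omega$ and $s\le t$. Let $\tilde O$ be the locally bounded solution of
\begin{equation}\label{eq:limit}
\tilde O(t,s)=U(t,s)+\int_s^tU(t,\sigma)M(\sigma)\tilde O(\sigma,s)\,\dd\sigma,
\end{equation}
and let $\tilde\Phi$ be the solution for $M=-V$.
\begin{itemize}
\item[\rm(i)] $\lim_{d\to+\infty}\lambda_d^*=\tilde\lambda^*:=T^{-1}\ln r(\tilde O(T,0))$.
\item[\rm(ii)] If $r(\tilde\Phi(T,0))<1$, then $\R(d)$ is defined for large $d$. It converges to $\tR$, the spectral radius of the operator \eqref{eq:NGO} with $\tilde\Phi$ in place of $\Phi_d$.
\end{itemize}
\end{thmx}

We compute $U$ in each case. Condition (C1) on $J=[a,b]$ follows from a condition on the individual rates (Lemma \ref{lem:C0}):
\begin{itemize}
\item[(C0)] On $(a,b)$, each $l_{ij}$ with $i\ne j$ is either identically zero or of the form $(t-a)^\beta(b-t)^{\beta'}g(t)$, where $\beta,\beta'\ge0$ and $g$ is positive, continuous and of bounded variation on $[a,b]$.
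\end{itemize}
Thus Theorem \ref{thm:A} covers all piecewise analytic $L$, and all $C^\infty$ $L$ whose nonzero entries have no zeros of infinite order. Suppose that $0=t_0<\dots<t_N=T$ and that (C0) or (C3) holds on each $[t_{j-1},t_j]$. Then $P,Q$ have continuous versions $P_j,Q_j$ on that interval, and $\tilde\lambda^*$ is the principal eigenvalue of the impulsive system
\begin{equation}\label{eq:impulse}
\bm v'=P_j(t)M(t)Q_j(t)\bm v\ \text{ on }(t_{j-1},t_j),\qquad
\bm v(t_j^+)=P_{j+1}(t_j)Q_j(t_j)\bm v(t_j^-),
\end{equation}
where $P_{N+1}(T):=P_1(0)$. The dimension of this system may change from one season to the next. For constant $L$ it is the system of \cite{ZZ}.

The first question has a negative answer in general, and the regularity required in (C3) and (C1) is sharp in the following sense.

\begin{thmx}[see Theorems \ref{thm:holder}, \ref{thm:smooth} and Remark \ref{rem:transfer}]\label{thm:B}
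\
\begin{itemize}
\item[\rm(i)] Let $\omega$ be continuous, increasing and concave, with $\omega(0)=0$. Then $\lim_{d\to+\infty}\lambda_d^*$ exists for all $M$ and all $L$ of constant rank with $\|L(t)-L(s)\|=O(\omega(|t-s|))$ if and only if $\omega(h)=O(h^{1/2})$ as $h\to0^+$.
\item[\rm(ii)] There are $C^\infty$ matrices $L$ and $M$ for which $\lambda_d^*$ has no limit, although $\Pi$ agrees a.e.\ with a function of finite $p$-variation on $[0,T]$ for every $p>1$.
\end{itemize}
The counterexamples have three patches and diagonal $M$. In each of them, $F$ and $V$ can be chosen so that $\liminf\R(d)<1<\limsup\R(d)$.
\end{thmx}

For the second question, let $L$ be piecewise analytic. By this we mean that on each open interval of a finite partition of $[0,T]$ it coincides with a function that is real analytic near the closed interval. Let $\gamma(t)$ be the least value of $-\mathrm{Re}\,z$ over the nonzero eigenvalues $z$ of $L(t)$, with $\gamma(t)=+\infty$ if $L(t)=0$. The \emph{order of degeneracy} of $L$ is the least integer $k\ge0$ such that
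$$
\liminf_{t\to t_*}\ \gamma(t)|t-t_*|^{-k}>0\quad\text{for every }t_*.
$$
It is finite, and it is zero for piecewise constant $L$. The \emph{index} of a nonnegative matrix $A$ is the size of its largest Jordan block for the eigenvalue $r(A)$.

\begin{thmx}[see Theorems \ref{thm:rate}, \ref{thm:R0rate} and Remark \ref{rem:transfer}]\label{thm:C}
Let {\rm(H1)} and {\rm(H2)} hold. Let $L$ be piecewise analytic with order of degeneracy $k$, and let $M,F,V$ be bounded. As $d\to+\infty$:
\begin{itemize}
\item[\rm(i)] $\lambda_d^*-\tilde\lambda^*=O\big(d^{-\frac1{\nu(k+1)}}\big)$, where $\nu$ is the index of $\tilde O(T,0)$.
\item[\rm(ii)] Suppose $r(\tilde\Phi(T,0))<1$. If $\tR>0$, then $\R(d)-\tR=O\big(d^{-\frac1{\nu(k+1)}}\big)$, where $\nu$ is the index of $\tilde O(T,0)$ for $M=F/\tR-V$. If $\tR=0$, then $\R(d)=O(1/\ln d)$.
\end{itemize}
The power rates are attained for every $k\ge0$ and $\nu\ge1$. The logarithmic rate is also attained.
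\end{thmx}

In the setting of \cite{ZZ} the power rate is $d^{-1/\nu}$ with $\nu\le\dim\ker L$, and autonomous systems already attain it.

For piecewise analytic $L$, the convergence of $U_d$ without a rate is essentially a case of \cite{AFGG}, and our treatment of (C1) is a Stieltjes version of the parallel transport used there. Under (C2) and (C3) the projection can have infinite variation, so we use positivity instead. For (C2) we adapt the ordered partial sums of Hendrickx and Tsitsiklis \cite{HT}. For (C3) we show that, at almost every time, the mass on transient patches is $o(d^{-1/2})$. We do not claim that (H3) is necessary for an individual $L$.

Section \ref{sec:pre} collects facts on connectivity matrices. Section \ref{sec:eig} proves the statements on the principal eigenvalue. Section \ref{sec:R0} treats the basic reproduction ratio and ends with a Ross--Macdonald model with seasonal travel.

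\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the $\ell^1$ norm and the induced matrix norm, $\one=(1,\dots,1)^\top$, $\bm e_i$ for the unit vectors, and $E_{ij}=\bm e_i\bm e_j^\top$. The matrix $[j\to i]:=E_{ij}-E_{jj}$ describes movement from $j$ to $i$ at unit rate. Positive constants $c,C$ are independent of $d$ and may change from line to line. By (H1), $U_d(t,s)$ is nonnegative with unit column sums, so $\|U_d(t,s)\|=1$.

We use the following standard facts on a cooperative matrix $L$ with zero column sums (see \cite{BP} and \cite[Section 2]{ZZ}). Draw an arc $j\to i$ of weight $l_{ij}$ when $l_{ij}>0$. The \emph{closed classes} $C_1,\dots,C_\alpha$ are the strongly connected components that no arc leaves. Their elements are \emph{recurrent}, and the set $B$ of remaining indices is \emph{transient}. The submatrix $L_{BB^c}$ is zero. The submatrix $L_{BB}$ is Hurwitz (all its eigenvalues have negative real part), so $\bm\xi^\top L_{BB}\ll\bm 0$ for some $\bm\xi\gg\bm0$. Zero is a semisimple eigenvalue of $L$ of multiplicity $\alpha$, and $e^{\tau L}\to\Pi=QP$, where $PL=0$, $LQ=0$ and $PQ=I$. The $l$th column $\bm q_l$ of $Q$ is a probability vector with support $C_l$. The $l$th row $\bm p_l^\top$ of $P$ is nonnegative, equals $1$ on $C_l$, and vanishes on the other closed classes. In particular, $i$ is recurrent if and only if $\Pi_{ii}>0$, and the transient rows of $\Pi$ vanish.

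We also need three published results.
\begin{itemize}
\item[(F1)] (Markov chain tree theorem \cite{LR,CA}.) A forest is an acyclic set of arcs in which at most one arc leaves each vertex. Its weight is the product of its arc weights. Consider the forests with the largest possible number of arcs. Then $\Pi_{ij}$ is the total weight of those in which the path from $j$ ends at $i$, divided by the total weight of all of them.
\item[(F2)] (Dmitriev--Dynkin; see \cite{KS}.) There is $c_n>0$ such that every eigenvalue $z$ of an $n\times n$ cooperative matrix with zero column sums satisfies $|\mathrm{Im}\,z|\le-c_n\mathrm{Re}\,z$.
\item[(F3)] (Rothblum \cite{Ro}.) Put a nonnegative matrix $A$ in Frobenius normal form, and call a diagonal block \emph{basic} if its spectral radius is $r(A)$. The index of $A$ is the largest number of basic blocks in a chain of distinct diagonal blocks linked by nonzero off-diagonal blocks.
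\end{itemize}
Finally, we use Cousin's lemma in the following form. If a number $\delta(t_*)>0$ is assigned to every point $t_*$ of a compact interval, then the interval has a finite partition in which each piece has an endpoint $t_*$ and length less than $\delta(t_*)$.

\begin{lemma}\label{lem:freeze}
For all $t$ and all $d,\tau>0$,
\begin{equation}\label{eq:freeze}
\|U_d(t,t-\tau/d)-e^{\tau L(t)}\|\le d\int_{t-\tau/d}^t\|L(\sigma)-L(t)\|\,\dd\sigma .
\end{equation}
If $t$ is a Lebesgue point of $L$ and $s<t$, then $(I-\Pi(t))U_d(t,s)\to0$ as $d\to+\infty$.
\end{lemma}

\begin{proof}
Both evolutions are contractions, so variation of constants gives \eqref{eq:freeze}. At a Lebesgue point its right side tends to zero for fixed $\tau$. Factoring $U_d(t,s)$ at $t-\tau/d$ gives
$$
\limsup_{d\to+\infty}\|(I-\Pi(t))U_d(t,s)\|\le\|e^{\tau L(t)}-\Pi(t)\|.
$$
Now let $\tau\to\infty$.
\end{proof}

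\begin{lemma}\label{lem:C0}
If {\rm(C0)} holds on $[a,b]$, then $\Pi$, $P$ and $Q$ extend from $(a,b)$ to continuous functions of bounded variation on $[a,b]$. Moreover, $(\dd P)Q=0$ as a measure.
\end{lemma}

\begin{proof}
The graph of $L(t)$ is constant on $(a,b)$, and every forest weight has the form in (C0). On the left half of the interval, divide the numerator and denominator in (F1) by the smallest power of $t-a$ that occurs in the denominator. Both are then continuous and of bounded variation, and the denominator is bounded away from zero because it is a sum of positive terms. The right half is treated in the same way. This proves the assertion for $\Pi$.

It follows for $P$ and $Q$, since $\bm q_l=\Pi\bm e_i$ for $i\in C_l$ and $\bm p_l^\top=\sum_{i\in C_l}\bm e_i^\top\Pi$. The recurrent columns of $P$ are constant and the transient rows of $Q$ vanish, so $(\dd P)Q=0$.
\end{proof}

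The next lemma is Kato's reduction process \cite[Chapter II]{Kato}; compare the separation of time scales in \cite{CWSC}.

\begin{lemma}\label{lem:normal}
Let $L$ be piecewise analytic. On a sufficiently short open interval on either side of any point $t_*$,
\begin{equation}\label{eq:normal}
G(t)^{-1}L(t)G(t)=\diag\big(|t-t_*|^{k_1}A_1(t),\dots,|t-t_*|^{k_m}A_m(t),0\big).
\end{equation}
Here the $k_i\ge0$ are integers, $G$, $G^{-1}$ and the $A_i$ are analytic near $t_*$, and each $A_i(t_*)$ is Hurwitz. The order of degeneracy $k$ is finite, and $k_i\le k$.
\end{lemma}

\begin{proof}
For small $\sigma>0$, the analytic family $A(\sigma)=L(t_*\pm\sigma)$ has two properties: $e^{\tau A(\sigma)}$ is bounded uniformly in $\sigma$ and $\tau\ge0$, and the spectrum lies in the sector of (F2). We prove the decomposition for every analytic family with these properties, by induction on the dimension.

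If $A\equiv0$ there is nothing to prove. Otherwise $A(\sigma)=\sigma^{k_1}D(\sigma)$ with $D(0)\ne0$. Both properties pass to $D(\sigma)$, and by continuity to $D(0)$. By the first, $D(0)$ is not nilpotent. By the second, its nonzero eigenvalues have negative real part. Let $E(\sigma)$ be the analytic Riesz projection of $D(\sigma)$ for the eigenvalues near these. The matrix
$$
E(\sigma)E(0)+(I-E(\sigma))(I-E(0))
$$
is invertible near $0$ and conjugates $E(0)$ to $E(\sigma)$. After a constant change of basis, it splits $D$ into a block that is Hurwitz at $0$ and a block of smaller dimension with the same two properties. This completes the induction.

In \eqref{eq:normal}, $\gamma(t)$ is comparable to $|t-t_*|^{\max k_i}$, unless $L=0$ on the interval. The last assertions follow from this and the compactness of $[0,T]$.
\end{proof}

\section{The principal eigenvalue}\label{sec:eig}

We first find the limit of $U_d$ under each of (C1)--(C3). In the next three lemmas $J=[a,b]$ and $a\le s<t\le b$.

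\begin{lemma}\label{lem:BV}
Let {\rm(C1)} hold, and let $\Pi_*$ be the right-continuous function of bounded variation that agrees with $\Pi$ a.e. Then $U_d(t,s)$ converges to the unique bounded solution of
\begin{equation}\label{eq:stieltjes}
U(t,s)=\Pi_*(s)+\int_{(s,t)}\dd\Pi_*(\sigma)\,U(\sigma,s).
\end{equation}
Under {\rm(C0)}, $U(t,s)=Q(t)P(s)$, with $P,Q$ as in Lemma \ref{lem:C0}.
\end{lemma}

\begin{proof}
The one-sided limits of $\Pi_*$ are limits of values of $\Pi$, so they are projections of norm one. Since $\Pi_*L=L\Pi_*=0$ a.e.\ and $U_d$ is absolutely continuous in each variable, the product rule gives
\begin{align}
\Pi_*(t^-)U_d(t,s)&=\Pi_*(s)+\int_{(s,t)}\dd\Pi_*(\sigma)\,U_d(\sigma,s),\label{eq:fw}\\
U_d(t,s')\Pi_*(s')&=\Pi_*(t^-)-\int_{(s',t)}U_d(t,\sigma)\,\dd\Pi_*(\sigma),\qquad s<s'<t.\label{eq:bw}
\end{align}
Let $\eta$ be the total variation measure of $\Pi_*$. Fix $s$, and put
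$$
Y_d(t)=\Pi_*(t^-)U_d(t,s),\qquad W_d(t)=U_d(t,s)-Y_d(t).
$$
Take a Lebesgue point $s'\in(s,t)$ of $L$ with $\Pi_*(s')=\Pi(s')$. By Lemma \ref{lem:freeze},
$$
U_d(t,s)=U_d(t,s')\Pi_*(s')U_d(s',s)+o(1).
$$
Insert \eqref{eq:bw} and multiply by $I-\Pi_*(t^-)$. This gives $\limsup_d\|W_d(t)\|\le2\eta((s',t))$. Letting $s'\uparrow t$, we obtain $W_d(t)\to0$ for \emph{every} $t\in(s,b]$.

On bounded Borel matrix functions on $(s,b]$, define $[\mathcal JY](t)=\int_{(s,t)}\dd\Pi_*\,Y$. The power $\mathcal J^m$ integrates over strictly ordered $m$-tuples, so $\|\mathcal J^m\|\le\eta(J)^m/m!$ and $I-\mathcal J$ is invertible. Equation \eqref{eq:fw} reads $(I-\mathcal J)Y_d=\Pi_*(s)+\mathcal JW_d$. By dominated convergence, $\mathcal JW_d\to0$ uniformly. This proves the first assertion.

Under (C0), Lemma \ref{lem:C0} gives $(\dd\Pi_*)Q=(\dd Q)PQ+Q(\dd P)Q=\dd Q$. Hence $Q(t)P(s)$ solves \eqref{eq:stieltjes}.
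\end{proof}

For (C2), let $\Gamma(s,t)$ be the undirected graph that joins $i\neq j$ when $\int_s^t(l_{ij}+l_{ji})>0$. For a graph $\Gamma$, let $\Pi_\Gamma$ be the projection that redistributes the total mass of each connected component in proportion to $\bm w$. Call $[s,t]$ \emph{uniform} if $\Gamma(s,\sigma)=\Gamma(s,t)$ for all $\sigma\in(s,t)$, or if $\Gamma(\sigma,t)=\Gamma(s,t)$ for all $\sigma\in(s,t)$.

\begin{lemma}\label{lem:balanced}
Let {\rm(C2)} hold. Then $[s,t]$ has a partition $s=s_0<\dots<s_m=t$ into uniform intervals, and
$$
\lim_{d\to+\infty}U_d(t,s)=\Pi_{\Gamma(s_{m-1},s_m)}\cdots\Pi_{\Gamma(s_0,s_1)}.
$$
\end{lemma}

\begin{proof}
There are finitely many graphs, and $\Gamma$ increases with the interval. Hence all sufficiently short intervals with a given endpoint are uniform, and Cousin's lemma provides the partition. It remains to treat one uniform interval $[s,t]$, with graph $\Gamma$. Put $\bm u_d=U_d(\cdot,s)\bm u^0$ and $x_{d,i}=u_{d,i}/w_i$.

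{\it Step 1. The variation of $\bm u_d$ is bounded independently of $d$.} For $0\le\kappa\le\one^\top\bm w$, let
$$
\Lambda_\kappa(\sigma)=\max\{\bm\xi^\top\bm u_d(\sigma):\ \bm\xi\in[0,1]^n,\ \bm\xi^\top\bm w=\kappa\}.
$$
Since $U_d^\top\one=\one$ and $U_d\bm w=\bm w$, the matrix $U_d^\top$ maps the constraint set into itself. Thus $\Lambda_\kappa$ is nonincreasing in $\sigma$. It is also absolutely continuous, and $|\Lambda_\kappa|\le\|\bm u^0\|$.

The maximum is reached by filling the coordinates of $\bm\xi$ in decreasing order of $x_{d,i}(\sigma)$. Therefore $\kappa\mapsto\Lambda_\kappa(\sigma)$ is piecewise linear with slopes $x_{d,i}(\sigma)$, and its corners lie among the subset sums $0=\kappa_0<\kappa_1<\cdots$ of $w_1,\dots,w_n$. So at each time, each $x_{d,i}$ equals one of the finitely many functions
$$
y_l=(\Lambda_{\kappa_l}-\Lambda_{\kappa_{l-1}})/(\kappa_l-\kappa_{l-1}).
$$
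Two absolutely continuous functions have equal derivatives a.e.\ on the set where they agree. Hence $|x_{d,i}'|\le\sum_l|y_l'|$ a.e., and $\int_s^t\|\bm u_d'\|\le C\|\bm u^0\|$.

{\it Step 2. Identification of the limit.} By Helly's theorem, every sequence $d\to+\infty$ has a subsequence along which $\bm u_d$ converges at every point of $[s,t]$ to a function $\bm u$ of bounded variation. Since $\int_s^t\|L\bm u_d\|\le C\|\bm u^0\|/d$, we have $L\bm u=\bm0$ a.e. With $x_i=u_i/w_i$, the relations $\one^\top L=\bm0^\top$ and $L\bm w=\bm0$ give
$$
\sum_{i\ne j}l_{ij}w_j(x_i-x_j)^2=-2\bm x^\top L\bm u=0\quad\text{a.e.}
$$
So $x_i=x_j$ at almost every time at which $l_{ij}>0$. By uniformity, at least one of the limits $\bm x(s^+)$, $\bm x(t^-)$ has equal entries across every edge of $\Gamma$. The corresponding limit of $\bm u$ lies in the range of $\Pi_\Gamma$.

On $[s,t]$ we have $\Pi_\Gamma L=L\Pi_\Gamma=0$ a.e. It follows that $\Pi_\Gamma\bm u\equiv\Pi_\Gamma\bm u^0$ and that $\|\bm u(\sigma)-\Pi_\Gamma\bm u^0\|$ is nonincreasing. We have just shown that this norm tends to zero at $s^+$ or at $t^-$. Therefore $\bm u(t)=\Pi_\Gamma\bm u^0$, whatever the subsequence.
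\end{proof}

\begin{lemma}\label{lem:holder}
Let $L$ be $\frac12$-H\"older continuous with constant rank on $J$. Then the closed classes can be numbered so that $P$ and $Q$ are $\frac12$-H\"older continuous on $J$, and $U_d(t,s)\to Q(t)P(s)$.
\end{lemma}

\begin{proof}
The zero eigenvalue has constant algebraic multiplicity, so the other eigenvalues stay away from it and the Riesz projection $\Pi$ is $\frac12$-H\"older. Given $t_0$, choose $i_l\in C_l(t_0)$ for each $l$. For $t$ near $t_0$, the entries $\Pi_{i_li_l}(t)$ remain positive and the vectors $\Pi(t)\bm e_{i_l}$ remain distinct. So the $i_l$ still represent the closed classes, and
$$
\bm q_l=\Pi\bm e_{i_l},\qquad \bm p_l^\top=\bm e_{i_l}^\top\Pi/\Pi_{i_li_l}
$$
are $\frac12$-H\"older near $t_0$. Two continuous numberings on an interval differ by a fixed permutation, so the local numberings can be joined. If $i$ is recurrent throughout an interval, then $P(t)\bm e_i$ is continuous and takes its values among the unit vectors. It is therefore constant there.

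For this proof, extend $L,P,Q$ by constants to the right of $J$. Let $h=1/d$, let $\bm u^0$ be a probability vector, and put $\bm u=U_d(\cdot,s)\bm u^0$ and $\hat{\bm u}=(I-\Pi)\bm u$. Let $B(t)$ be the transient set of $L(t)$.

{\it Step 1. For $s\le t\le b$,}
\begin{equation}\label{eq:hat}
\|\hat{\bm u}(t)\|\le C\big(e^{-c(t-s)/h}+h^{1/2}\big).
\end{equation}
The norm $\|e^{\tau L(t)}-\Pi(t)\|$ is continuous in $t$ and decreases to zero in $\tau$. By Dini's theorem there is $\tau$ for which it is at most $\frac12$ on $J$. From \eqref{eq:freeze} and the H\"older continuity of $L$ and $\Pi$,
$$
\hat{\bm u}(t)=\big(e^{\tau L(t)}-\Pi(t)\big)\hat{\bm u}(t-\tau h)+O(h^{1/2}),\qquad t\ge s+\tau h.
$$
Iterating this and using $\|\hat{\bm u}\|\le2$ gives \eqref{eq:hat}.

{\it Step 2. For a.e.\ $t\in(s,b)$, $\sum_{i\in B(t)}u_i(t)=o(h^{1/2})$.} There are finitely many possible transient sets. Hence almost every $t$ is a density point of $S=\{\sigma:B(\sigma)=B(t)\}$. Fix such a $t$, and suppose $B=B(t)$ is nonempty. The block $L_{BB^c}$ vanishes on $S$, and $\mathrm{dist}(\sigma,S)=o(|t-\sigma|)$ as $\sigma\to t$. Therefore
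$$
\|L_{BB^c}(\sigma)\|=o(|t-\sigma|^{1/2}).
$$
Choose $\bm\xi\gg\bm0$ and $\delta\in(0,t-s)$ so that $\bm\xi^\top L_{BB}(\sigma)\le-c\bm\xi^\top$ on $[t-\delta,t]$. With constants depending on $t$,
$$
\bm\xi^\top\bm u_B(t)\le Ce^{-c\delta/h}+\frac Ch\int_{t-\delta}^te^{-c(t-\sigma)/h}\|L_{BB^c}(\sigma)\|\,\dd\sigma=o(h^{1/2}).
$$

{\it Step 3. $P(t)\bm u(t)\to P(s)\bm u^0$.} Put $P_h(t)=h^{-1}\int_t^{t+h}P$. Then $\|P_h'\|+h^{-1}\|P_h-P\|\le Ch^{-1/2}$. Since $PL=0$,
$$
\bm g_h:=(P_h\bm u)'=P_h'\bm u+h^{-1}(P_h-P)L\bm u .
$$
Let $B_h(t)=\bigcup_{t\le\sigma\le t+h}B(\sigma)$. The columns of $P_h'(t)$ and of $P_h(t)-P(t)$ with index outside $B_h(t)$ vanish, so
\begin{equation}\label{eq:g}
\|\bm g_h(t)\|\le Ch^{-1/2}\sum_{i\in B_h(t)}\big(u_i(t)+|(L\bm u)_i(t)|\big).
\end{equation}
For $i\in B_h(t)$, the $i$th row of $\Pi$ vanishes somewhere in $[t,t+h]$, so $u_i(t)\le\|\hat{\bm u}(t)\|+Ch^{1/2}$. Also $L\bm u=L\hat{\bm u}$. Thus \eqref{eq:hat} gives, uniformly in $t$,
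$$
\|\bm g_h(t)\|\le C_1+C_1h^{-1/2}e^{-c(t-s)/h},
$$
and the last term has integral $O(h^{1/2})$.

Now fix $t$ as in Step 2. Recurrent indices remain recurrent near $t$, so $B_h(t)=B(t)=B$ for small $h$. At time $t$ we have $(L\bm u)_B=L_{BB}\bm u_B$. Hence \eqref{eq:g} and Step 2 give $\bm g_h(t)\to\bm0$. Dominated convergence, applied to $\min(\|\bm g_h\|,C_1)$, now yields $\int_s^b\|\bm g_h\|\to0$. Since $P_h\to P$ uniformly, Step 3 follows.

Finally, $\bm u(t)=Q(t)P(t)\bm u(t)+\hat{\bm u}(t)\to Q(t)P(s)\bm u^0$ for every $t\in(s,b]$.
\end{proof}

We can now prove the convergence theorem.

\begin{theorem}\label{thm:eig}
Let {\rm(H1)--(H3)} hold. For $t\in\Omega$ and $s\le t$, the limit $U(t,s)$ exists and $O_d(t,s)\to\tilde O(t,s)$. Moreover, $\lambda_d^*\to\tilde\lambda^*$, and the following formulas hold.
\begin{itemize}
\item[\rm(i)] If {\rm(C0)} or {\rm(C3)} holds on each $[t_{j-1},t_j]$, then $e^{T\tilde\lambda^*}$ is the spectral radius of the period map of \eqref{eq:impulse}.
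\item[\rm(ii)] If zero is simple for a.e.\ $t$, and $\bm q(t)$ is the probability vector in $\ker L(t)$, then $\tilde\lambda^*=T^{-1}\int_0^T\one^\top M(t)\bm q(t)\,\dd t$.
\end{itemize}
\end{theorem}

\begin{proof}
In the first case of (H3), $U_d(t,s)$ is a finite product of factors covered by Lemmas \ref{lem:BV}--\ref{lem:holder}. In the second case $\Pi(t)=\bm q(t)\one^\top$ for $t\in\Omega$. Hence $\Pi(t)U_d(t,s)=\Pi(t)$, and Lemma \ref{lem:freeze} gives $U(t,s)=\bm q(t)\one^\top$ for $s<t$.

Iterating the variation of constants formula, we have
\begin{multline}\label{eq:dyson}
O_d(t,s)=U_d(t,s)+\sum_{m\ge1}\int_{s<\sigma_1<\dots<\sigma_m<t}U_d(t,\sigma_m)M(\sigma_m)\\
\times U_d(\sigma_m,\sigma_{m-1})\cdots M(\sigma_1)U_d(\sigma_1,s)\,\dd\sigma_1\cdots\dd\sigma_m .
\end{multline}
The integrand is bounded by $\prod_i\|M(\sigma_i)\|$, and the $m$th term by $(\int_s^t\|M\|)^m/m!$. Since $\Omega$ has full measure, we may pass to the limit term by term. The limit is the Neumann series of the Volterra equation \eqref{eq:limit}.

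Nonnegative solutions of \eqref{eq:sys} satisfy $(\one^\top\bm u)'\ge-\|M\|\one^\top\bm u$. Hence $r(O_d(T,0))\ge\exp(-\int_0^T\|M\|)$, and continuity of the spectral radius gives $\lambda_d^*\to\tilde\lambda^*\in\mathbb R$.

In case (i), $U(t,s)=Q_j(t)P_j(s)$ for $t_{j-1}\le s<t\le t_j$. The limit of \eqref{eq:dyson} is then $Q_j(t)Z_j(t,s)P_j(s)$, where $Z_j$ is the evolution family of $P_jMQ_j$. Multiplying over $j$ and using $r(XY)=r(YX)$ proves (i). In case (ii), the same series sums to $\bm q(t)\one^\top\exp\int_s^t\one^\top M\bm q$.
\end{proof}

The next two theorems give the counterexamples, with $n=3$ and $T=1$. Together with Theorem \ref{thm:eig}, they prove the statements on $\lambda_d^*$ in Theorem \ref{thm:B}.

\begin{theorem}\label{thm:holder}
Let $\omega$ be as in Theorem \ref{thm:B}, with $\limsup_{h\to0^+}\omega(h)h^{-1/2}=+\infty$. There is $L$ satisfying {\rm(H1)}, of rank one for all $t$ and with $\|L(t)-L(s)\|\le C\omega(|t-s|)$, such that for $M=\diag(0,0,-1)$,
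\begin{equation}\label{eq:nolimit}
\liminf_{d\to+\infty}\lambda_d^*<\limsup_{d\to+\infty}\lambda_d^*=0.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\ell_m>0$, $m\ge1$, with
$$
\omega(\ell_m)\le1,\qquad\omega(\ell_m)^2\ge2^{m+5}\ell_m,\qquad\ell_{m+1}\le2^{-m}\ell_m .
$$
Let $N_m=\lceil\omega(\ell_m)^{-2}\rceil$ and $a_m=N_m^{-1/2}\le\omega(\ell_m)$. Since $2\pi N_m\ell_m<2^{-m-1}$, there are disjoint intervals $J_m=[s_m,s_m+2\pi N_m\ell_m]\subset[0,\frac12]$. Put $f_m(t)=a_m\sin((t-s_m)/\ell_m)$ on $J_m$ and $f_m=0$ elsewhere, and let $f=\sum_mf_m$. By concavity,
$$
|f_m(t)-f_m(s)|\le2\omega(\ell_m)\min(1,|t-s|/\ell_m)\le2\omega(|t-s|),
$$
so $|f(t)-f(s)|\le4\omega(|t-s|)$. With $f_\pm=\max(\pm f,0)$, define
$$
L(t)=[2\to1]+f_+(t)[1\to2]+f_-(t)[2\to3],\qquad0\le t\le1,
$$
and extend $L$ periodically. Since $f_+f_-=0$, the rank is always one. The equations for $u_1,u_2$ involve neither $u_3$ nor $M$. Thus $e^{\lambda_d^*}=\max\{e^{-1},r(S_d)\}\le1$, where $S_d$ is the upper left $2\times2$ block of $U_d(1,0)$.

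First take $d=1/\ell_m$. Consider a nonnegative solution during one period of the sine in $J_m$, in the time variable $\theta=d(t-s_m)$ modulo $2\pi$. Let $\mu$ be the value of $u_1+u_2$ at the start of this period. On $[0,\pi]$ the sum is constant and $u_2'\ge a_m\mu\sin\theta-2u_2$, so $u_2(\pi)\ge2e^{-2\pi}a_m\mu$. On $[\pi,2\pi]$ we have $u_2'\ge-2u_2$. The mass sent to patch 3 is therefore at least $c_0a_m^2\mu$, where $c_0=4e^{-4\pi}$. Since $u_1+u_2$ never increases,
$$
\|S_d\|\le(1-c_0/N_m)^{N_m}\le e^{-c_0}.
$$
Hence $\lambda_d^*\le-c_0$.

Next take $d=(\ell_m\ell_{m+1})^{-1/2}$ and $\bm u=U_d(\cdot,0)\bm e_1$. We have $u_2'\le d(f_+-u_2)$, $u_3'=df_-u_2$ and $f_-(t)f_+(s)\le|f(t)-f(s)|^2$. Therefore $u_2(1)\le e^{-d/2}$ and
$$
u_3(1)\le d^2\int_0^\infty e^{-dh}\|f(\cdot+h)-f\|_{L^2(\mathbb R)}^2\,\dd h .
$$
Now $\|f_j\|_{L^2}^2=\pi\ell_j$ and $\|f_j'\|_{L^2}^2=\pi/\ell_j$. Use the derivative for $j\le m$ and the function itself for $j>m$. This gives $\|f(\cdot+h)-f\|_{L^2}^2\le C(h^2/\ell_m+\ell_{m+1})$, and so
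$$
u_3(1)\le C\big((d\ell_m)^{-1}+d\ell_{m+1}\big)\le C2^{-m/2}.
$$
It follows that $r(S_d)\ge u_1(1)\to1$, and $\lambda_d^*\to0$ along this sequence.
\end{proof}

The second example uses the fact that a time-inhomogeneous chain can move far from its instantaneous equilibria even when these are all close to each other; see \cite{SZ} for the related notion of stability.

\begin{theorem}\label{thm:smooth}
There are $C^\infty$ matrices $L$ and $M$, with $M$ diagonal and $\int_0^1L$ irreducible, for which \eqref{eq:nolimit} holds and $\Pi$ agrees a.e.\ with a function of finite $p$-variation on $[0,1]$ for every $p>1$.
\end{theorem}

\begin{proof}
For $m\ge1$, put $b_m=e^{-m^3}$ and
$$
X_m=[2\to1]+2^{-m}[1\to2]+4^{-m}[3\to1],\qquad Y_m=[2\to3]+4^{-m}[3\to1].
$$
Fix a smooth function on $[0,1]$ that is positive inside and flat at both ends. Divide $J_m=[\frac12-2^{-m},\frac12-2^{-m-1}]$ into $2^{m+1}$ equal pieces. On each piece let $\psi$ be the rescaled copy of this function with integral one. Set $L=b_m\psi X_m$ on the odd pieces, $L=b_m\psi Y_m$ on the even pieces, and $L=0$ on $[\frac12,1]$. On $J_m$ the $j$th derivative of $L$ is $O(b_m4^{m(j+1)})$, so the periodic extension of $L$ is $C^\infty$. Its mean contains the cycle $1\to2\to3\to1$. Let $M=-\chi(t)\diag(0,1,1)$, where $\chi\ge0$ is smooth, supported in $(\frac12,1)$, and has integral one. Then
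$$
O_d(1,0)=\diag(1,e^{-1},e^{-1})\,U_d(\tfrac12,0),\qquad\lambda_d^*\le0 .
$$

Inside the pieces of $J_m$ we have $\Pi=(\bm e_1+\zeta(\bm e_2-\bm e_1))\one^\top$, where $\zeta=(2^m+1)^{-1}$ on odd pieces and $\zeta=0$ on even ones. On $[\frac12,1]$ we have $\Pi=I$. An increasing sequence of times enters and leaves each piece at most once, and each increment of $\zeta$ is bounded by the larger of its two values. So the sums defining the $p$-variation of this step function are at most $C+C\sum_m2^m2^{-mp}$, which is finite for $p>1$.

The factor of $U_d(\frac12,0)$ coming from $J_m$ is $(e^{db_mY_m}e^{db_mX_m})^{2^m}$. If $d\le8^m/b_m$, the factor coming from all later intervals differs from $I$ by at most $Cd\sum_{j>m}2^jb_j$. This tends to zero as $m\to\infty$.

Take $d=8^m/b_m$. The last factor in $J_m$ is $e^{8^mY_m}$, which tends to $\bm e_1\one^\top$. The earlier factors preserve $\one^\top$. Hence $O_d(1,0)\to\bm e_1\one^\top$ and $\lambda_d^*\to0$.

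Now take $d=1/b_m$. Deleting the terms $4^{-m}[3\to1]$ changes the factor from $J_m$ by $O(2^{-m})$. After this deletion, consider a nonnegative vector with $u_1+u_2=\mu$. Under $X_m$ we have $u_2'\ge2^{-m}\mu-2u_2$, so after unit time $u_2\ge e^{-2}2^{-m}\mu$. Then $e^{Y_m}$ sends more than half of $u_2$ to patch 3. The $2^m$ pairs therefore multiply $u_1+u_2$ by at most $\vartheta=\exp(-e^{-2}/2)<1$. Along this sequence,
$$
\limsup\|O_d(1,0)\|\le\vartheta+(1-\vartheta)e^{-1}<1,
$$
which proves \eqref{eq:nolimit}.
\end{proof}

We turn to the rate of convergence. A piecewise analytic $L$ satisfies (C0) on each piece once the isolated zeros of its entries are added to the partition. So Theorem \ref{thm:eig} applies.

\begin{lemma}\label{lem:rate}
Let $L$ be piecewise analytic with order of degeneracy $k$. There is $C$, depending only on $L$ and $T$, such that for bounded $M$ and $d\ge1$,
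$$
\|O_d(T,0)-\tilde O(T,0)\|\le Ce^{C\|M\|_\infty}\varepsilon,\qquad\varepsilon:=d^{-1/(k+1)}.
$$
\end{lemma}

\begin{proof}
Let $K$ denote constants of the form $Ce^{C\|M\|_\infty}$. By \eqref{eq:dyson}, $\|O_d(t,s)\|\le K$ for $0\le s\le t\le T$. By Cousin's lemma, it suffices to prove the estimate for $O_d(b,a)$ when $b-a\le1$ and \eqref{eq:normal} holds on $(a,b)$ with $t_*\in\{a,b\}$. Since $A_i(t_*)$ is Hurwitz, Lyapunov's theorem allows us to assume also that $\langle A_i(t)\bm y,\bm y\rangle_i\le-c\langle\bm y,\bm y\rangle_i$ on $[a,b]$, for a fixed inner product $\langle\cdot,\cdot\rangle_i$.

Let $\bm u$ solve \eqref{eq:sys} with $\|\bm u(a)\|\le1$. Write $\bm y=G^{-1}\bm u=(\bm y_1,\dots,\bm y_m,\bm y_0)$ and $D=G^{-1}(MG-G')$. Then $\|\bm y\|,\|D\|\le K$, and
$$
\bm y_i'=d|t-t_*|^{k_i}A_i\bm y_i+(D\bm y)_i\quad(i\ge1),\qquad\bm y_0'=(D\bm y)_0 .
$$
For $a\le s\le t\le b$ we have $\int_s^t|\sigma-t_*|^{k_i}\dd\sigma\ge(t-s)^{k+1}/(k+1)$. So for $i\ge1$,
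$$
\|\bm y_i(t)\|\le Ce^{-cd(t-a)^{k+1}}+K\int_a^te^{-cd(t-s)^{k+1}}\dd s\le Ce^{-cd(t-a)^{k+1}}+K\varepsilon .
$$
Hence $\|\bm y_i(b)\|+\int_a^b\|\bm y_i\|\le K\varepsilon$. By Gronwall's inequality, $\bm y_0$ stays within $K\varepsilon$ of the solution of $\bm v'=D_{00}\bm v$ with $\bm v(a)=\bm y_0(a)$. Thus $O_d(b,a)$ lies within $K\varepsilon$ of a matrix independent of $d$. That matrix must be its limit $\tilde O(b,a)$.
\end{proof}

\begin{theorem}\label{thm:rate}
Under the assumptions of Lemma \ref{lem:rate}, $\lambda_d^*-\tilde\lambda^*=O(\varepsilon^{1/\nu})$, where $\nu$ is the index of $\tilde O(T,0)$. For every $k\ge0$ and $\nu\ge1$ there is a system with these parameters and $n=\nu+1$ for which $\tilde\lambda^*=0$ and $\lambda_d^*\ge c\varepsilon^{1/\nu}$ for large $d$. For $k=0$ the system can be taken autonomous.
\end{theorem}

\begin{proof}
Write $A=\tilde O(T,0)$ and $r_d=r(O_d(T,0))$. Then $r_d$ is an eigenvalue of $O_d(T,0)$, and $r_d\to r(A)>0$. The resolvent of $A$ has a pole of order $\nu$ at $r(A)$. If $d$ is large and $r_d\ne r(A)$, then $r_dI-A$ is invertible and
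$$
1\le\|(r_dI-A)^{-1}\|\,\|O_d(T,0)-A\|\le C\varepsilon|r_d-r(A)|^{-\nu}.
$$
This proves the upper bound.

For the examples, let $n=\nu+1$ and $M^1=E_{1n}+\sum_{j=1}^{\nu}E_{j+1,j}-E_{\nu\nu}$. Use the coordinates $y_j=u_j$ for $j<\nu$, $y_\nu=u_\nu+u_n$ and $z=u_n$. System \eqref{eq:sys} with $L=a(t)[n\to\nu]$ and $M=M^1$ becomes
\begin{equation}\label{eq:chain}
y_1'=z,\qquad y_j'=y_{j-1}\quad(2\le j\le\nu),\qquad z'=y_\nu-(1+da(t))z .
\end{equation}
For $a>0$ we have $P\bm u=\bm y$, and $PM^1Q$ is the nilpotent $\nu\times\nu$ matrix $N=\sum_{j<\nu}E_{j+1,j}$.

For $k=0$ take $a\equiv1$. Then $\tilde O(T,0)=Qe^{TN}P$ has spectral radius $1$ and index $\nu$. By \eqref{eq:chain}, $\lambda_d^*$ is the positive root of $\lambda^\nu(\lambda+1+d)=1$. Hence $\lambda_d^*\sim d^{-1/\nu}$.

For $k\ge1$ take $T=2$. On $[0,1)$ let $L=0$ and $M=[\nu\to n]$, so that $\bm y'=\bm0$ and $z'=y_\nu-z$. On $[1,2)$ use \eqref{eq:chain} with $a(t)=(t-1)^k$. The order of degeneracy is $k$, and $\tilde O(2,0)=Qe^NP$. The system is cooperative in the coordinates $(\bm y,z)$. Starting from $\bm y=\bm e_\nu$, $z=0$, we get $z(1)>\frac12$. Since $\int_1^{1+\varepsilon}(1+da(t))\,\dd t\le2$, it follows that $z\ge e^{-2}/2$ on $[1,1+\varepsilon]$. The $\bm y$-block of the period map is therefore entrywise at least $I+N+\frac12e^{-2}\varepsilon E_{1\nu}$. Comparing spectral radii gives $e^{2\lambda_d^*}\ge1+(\frac12e^{-2}\varepsilon)^{1/\nu}$.
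\end{proof}

\section{The basic reproduction ratio}\label{sec:R0}

The family $\tilde\Phi$ may be discontinuous and singular. We therefore first prove the threshold property of \cite{WZ} in a form that covers it.

Let $\Phi$ stand for either $\Phi_d$ or, under (H3), $\tilde\Phi$. It is nonnegative, periodic and locally bounded, and $\Phi(t,\sigma)\Phi(\sigma,s)=\Phi(t,s)$ for $s\le\sigma\le t$ (with $\sigma,t\in\Omega$ in the case of $\tilde\Phi$). Put $A_0=\Phi(T,0)$ and suppose $r(A_0)<1$. Let $\mathbb Q$ be the operator \eqref{eq:NGO} for $\Phi$, acting on $T$-periodic $L^\infty$ functions. For $\Phi=\Phi_d$ its range consists of continuous functions, so $r(\mathbb Q)$ is the usual $\R(d)$.

Identify periodic functions with their restrictions to $[0,T]$, and set
$$
[\mathcal K\bm u](t)=\int_0^t\Phi(t,s)F(s)\bm u(s)\,\dd s,\qquad
\mathcal S\bm u=\int_0^T\Phi(T,s)F(s)\bm u(s)\,\dd s,
$$
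and $\mathcal E\bm x=\Phi(\cdot,0)\bm x$. Summing over past periods gives $\mathbb Q=\mathcal K+\mathcal E(I-A_0)^{-1}\mathcal S$. Since $\|\mathcal K^m\|\le C^m/m!$, the matrix function
$$
A(z)=A_0+z\mathcal S(I-z\mathcal K)^{-1}\mathcal E=A_0+\sum_{m\ge0}z^{m+1}\mathcal S\mathcal K^m\mathcal E
$$
is entire. Its Taylor coefficients are nonnegative. We denote it by $A_d(z)$ or $\tilde A(z)$, according to the choice of $\Phi$. For $z\ge0$, variation of constants shows that $A_d(z)=O_d(T,0)$ with $M=zF-V$. By dominated convergence $A_d(z)\to\tilde A(z)$, so $\tilde A(z)=\tilde O(T,0)$ for the same $M$.

\begin{lemma}\label{lem:sign}
For $z\ge0$, $r(A(z))-1$ has the sign of $z\,r(\mathbb Q)-1$. If $r(\mathbb Q)>0$, $z_0=1/r(\mathbb Q)$ and $\nu$ is the index of $A(z_0)$, then
$$
\|(I-A(z))^{-1}\|\le C|z-z_0|^{-\nu}\quad\text{for real $z\ne z_0$ near $z_0$.}
$$
\end{lemma}

\begin{proof}
Put $X=z(I-z\mathcal K)^{-1}\mathcal E$ and $Y=(I-A_0)^{-1}\mathcal S$. Then
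$$
I-z\mathbb Q=(I-z\mathcal K)(I-XY),\qquad I-YX=(I-A_0)^{-1}(I-A(z)).
$$
So for complex $z$, $I-z\mathbb Q$ is invertible exactly when $I-A(z)$ is. We have $r(A(z))\le r(A(|z|))$. On $[0,\infty)$, $r(A(z))$ is continuous and nondecreasing, and it is an eigenvalue of $A(z)$. Hence
$$
1/r(\mathbb Q)=z_0:=\inf\{z\ge0:r(A(z))\ge1\}\in(0,+\infty].
$$
This proves the lemma if $z_0=+\infty$. Assume now that $z_0$ is finite.

The zero pattern of $A(z)$ is the same for all $z>0$, so one permutation puts all these matrices in Frobenius normal form. Let $D(z)$ be a diagonal block that is basic at $z_0$, and put
$$
\varphi(x)=\ln r(D(e^x))=\lim_{m\to\infty}\tfrac1m\ln\big(\one^\top D(e^x)^m\one\big).
$$
Each $\one^\top D(z)^m\one$ is a power series with nonnegative coefficients, so $\varphi$ is convex by H\"older's inequality. This is Kingman's argument \cite{Ki}. Moreover, $\varphi(\ln z_0)=0$, and $\varphi(x_1)<0$ for some $x_1<\ln z_0$ because $r(D(0))<1$. By convexity, $\varphi(x)/(x-\ln z_0)\ge c$ for $x>x_1$, $x\neq\ln z_0$. In particular $r(A(z))>1$ for $z>z_0$, which completes the proof of the sign property.

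Since $1$ is a simple eigenvalue of the irreducible matrix $D(z_0)$, near $z_0$ we have
$$
|\det(I-D(z))|\ge c|1-r(D(z))|\ge c|z-z_0|.
$$
Thus $(I-D(z))^{-1}=O(|z-z_0|^{-1})$. For the other diagonal blocks this inverse stays bounded. By back substitution, each block of $(I-A(z))^{-1}$ is a sum, over chains, of products of these inverses and bounded off-diagonal blocks. By (F3), a chain contains at most $\nu$ basic blocks.
\end{proof}

\begin{theorem}\label{thm:R0}
Let {\rm(H1)--(H3)} hold and $r(\tilde\Phi(T,0))<1$. Then $\R(d)$ is defined for large $d$, and $\R(d)\to\tR$ as $d\to+\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:eig}, $r(\Phi_d(T,0))<1$ for large $d$. We now use the sign argument of \cite[Lemma 2.5]{ZZ}. If $\mu>\tR$, then $r(\tilde A(1/\mu))<1$ by Lemma \ref{lem:sign}. Hence $r(A_d(1/\mu))<1$ for large $d$, that is, $\R(d)<\mu$. In the same way, $0<\mu<\tR$ implies $\R(d)>\mu$ for large $d$.
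\end{proof}

\begin{remark}
By variation of constants, $O_d(T,0)$ is Lipschitz in $M$ on bounded subsets of $L^1(0,T)$, uniformly in $d$. The limits in Theorem \ref{thm:A} therefore persist if $M,F,V$ depend on $d$ and converge in $L^1(0,T)$. The limits as $d\to0^+$ do not need {\rm(H3)}. Continuous dependence gives $\lambda_d^*\to\lambda_0^*$, and the preceding proof gives $\R(d)\to\R(0)$ when $r(\Phi_0(T,0))<1$.
\end{remark}

\begin{theorem}\label{thm:R0rate}
The estimates in Theorem \ref{thm:C}\,{\rm(ii)} hold. Moreover, there is a piecewise constant system with $n=2$, $\tR=0$ and $\R(d)\ge1/(4+\ln(1+d))$.
\end{theorem}

\begin{proof}
Suppose $\tR>0$, and put $z_0=1/\tR$ and $z_d=1/\R(d)$. Then $z_d\to z_0$, and $I-A_d(z_d)$ is singular. If $d$ is large and $z_d\ne z_0$, Lemmas \ref{lem:rate} and \ref{lem:sign} give
$$
1\le\|(I-\tilde A(z_d))^{-1}\|\,\|A_d(z_d)-\tilde A(z_d)\|\le C\varepsilon|z_d-z_0|^{-\nu}.
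$$
This is the first estimate.

Suppose $\tR=0$. Then $r(\tilde A(z))<1$ for all complex $z$. The coefficients of the characteristic polynomial of $\tilde A(z)$ are bounded entire functions, so they are constant. For $z\ge0$ both $\tilde A(z)$ and $A_d(z)$ have norm at most $Ce^{Cz}$. By Lemma \ref{lem:rate}, the coefficients of their characteristic polynomials differ by at most $Ce^{Cz}\varepsilon$. This tends to zero for $z=c\ln d$ when $c$ is small. Hence $r(A_d(c\ln d))\to r(\tilde A(0))<1$, and $\R(d)<1/(c\ln d)$ for large $d$.

For the example, take $T=2$ and
$$
(L,V,F)=\begin{cases}([2\to1],\ 2I-E_{21},\ 0),&0\le t<1,\\(0,\ 2I,\ E_{22}),&1\le t<2.\end{cases}
$$
The column sums of $V$ are at least one, so $\R(d)$ is defined for all $d$. We have $\tilde A(z)=e^{-3}\bm e_1\one^\top$ for all $z\ge0$, so $\tR=0$. On $[0,1]$, the vector $\bm v=e^{2t}\Phi_d(t,0)\bm e_2$ satisfies $v_1+v_2\ge1$, and hence $v_2'\ge1-(1+d)v_2$. It follows that $v_2(1)\ge1/(1+d)$ and
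$$
r(A_d(z))\ge A_d(z)_{22}\ge e^{z-4}/(1+d).
$$
Lemma \ref{lem:sign} now gives the lower bound.
\end{proof}

\begin{remark}\label{rem:transfer}
Take $V=I-M$ and $F=\beta I$ with $\beta>0$. Then $A_d(z)=e^{T(\beta z-1)}O_d(T,0)$, so $\R(d)=\beta/(1-\lambda_d^*)$ whenever $\lambda_d^*<1$. With $\beta=1$, the examples of Theorem \ref{thm:rate} attain the power rates in Theorem \ref{thm:C}\,{\rm(ii)}. With $\beta>1$ close to $1$, the examples of Theorems \ref{thm:holder} and \ref{thm:smooth} satisfy $\liminf\R(d)<1<\limsup\R(d)$. In these models the zero solution changes stability infinitely often as $d$ increases.
\end{remark}

We end with the periodic Ross--Macdonald model of \cite{GLR} on $m$ patches, treated in \cite{ZZ} for constant travel rates. Let the human travel matrix $L^H(t)$ be symmetric and satisfy (H1). Consider the disease-free state with $N/m$ humans and a periodic number $V_i^*(t)$ of mosquitoes in patch $i$. The linearized equations for infectious humans $h_i$ and mosquitoes $v_i$ are
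\begin{equation}\label{eq:RM}
\begin{aligned}
h_i'&=\sigma_{1i}\beta_i(t)v_i-\gamma_ih_i+d\sum_{j=1}^ml^H_{ij}(t)h_j,\\
v_i'&=\sigma_{2i}\beta_i(t)\frac{mV_i^*(t)}{N}h_i-\mu_i(t)v_i .
\end{aligned}
\end{equation}
The transmission probabilities $\sigma_{1i},\sigma_{2i}$ and the recovery rates $\gamma_i$ are positive constants. The biting rates $\beta_i$ and the death rates $\mu_i$ are positive, continuous and periodic.

Here $L=\diag(L^H,0)$ depends on time and its zero eigenvalue is never simple, so neither \cite{ZZ} nor \cite{BLSS2} applies. However, (C2) holds with $\bm w=\one$. The matrix $V$ is diagonal with entries $\gamma_i$ and $\mu_i$, so $\|\Phi_d(T,0)\|\le e^{-cT}$ for all $d$. By Theorem \ref{thm:R0}, $\R(d)$ converges for every such travel schedule.

For example, suppose that $L^H(t)$ is irreducible on $(0,\theta)$ and zero on $(\theta,T)$. Then $\Pi$ is constant on each season, and Lemma \ref{lem:BV} gives $U=\Pi$ there. On $(0,\theta)$ the limiting system has the $m+1$ unknowns $h=\sum_ih_i$ and $v_1,\dots,v_m$:
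$$
h'=\sum_{i=1}^m\sigma_{1i}\beta_iv_i-\frac1m\sum_{i=1}^m\gamma_i\,h,\qquad
v_i'=\sigma_{2i}\beta_i\frac{V_i^*}{N}h-\mu_iv_i .
$$
At time $\theta$ one sets $h_i=h/m$. On $(\theta,T)$ one solves \eqref{eq:RM} with $d=0$, and at time $T$ one adds the $h_i$ again. By Lemma \ref{lem:sign}, $1/\tR$ is the factor by which all the $\beta_i$ must be multiplied for this period map to have spectral radius one.

\end{document}
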